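\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Id}{\mathrm{Id}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Serrin's theorem in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Serrin's symmetry theorem for $\Delta v+nKv=-1$ in space forms from the divergence of a single vector field. The proof uses neither a Poho\v{z}aev identity nor the subharmonicity of a P-function, and it needs no regularity of the boundary.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Serrin \cite{Se} says that balls are the only smooth bounded domains of $\mathbb R^n$ in which the solution of $\Delta v=-1$ with zero boundary values has constant normal derivative. Serrin argued by moving planes. Weinberger \cite{We} found a second proof, which compares two pieces of information: a pointwise bound for the subharmonic function $|\nabla v|^2+\frac2n v$, and the value of its integral, which comes from the Poho\v{z}aev identity. Payne and Schaefer \cite{PS} and Brandolini, Nitsch, Salani and Trombetti \cite{BNST} replaced the pointwise bound by an integration against $v$, while keeping the Poho\v{z}aev relation as a separate step. These proofs are surveyed in \cite{NT}.

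Moving planes were carried over to the hyperbolic space and the hemisphere in \cite{KP,Mo}. For the equation $\Delta v+nKv=-1$, where $K$ is the curvature, Weinberger's method was extended to the hemisphere by Qiu and Xia \cite{QX} and to all three geometries by Ciraolo and Vezzoni \cite{CV}. The purpose of this note is to give a simpler proof of the theorem in \cite{CV}.

Let $(M,g)$ be $\mathbb R^n$, $\mathbb H^n$ or the open hemisphere $\mathbb S^n_+$. In polar coordinates $g=dr^2+h(r)^2g_{\mathbb S^{n-1}}$, where
\begin{enumerate}
\item[-] $K=0$ and $h(r)=r$ for $\mathbb R^n$;
\item[-] $K=-1$ and $h(r)=\sinh r$ for $\mathbb H^n$;
\item[-] $K=1$ and $h(r)=\sin r$, with $r<\pi/2$, for $\mathbb S^n_+$.
\end{enumerate}
In each case $\dot h>0$ on $M$. When $K=1$ we take closures and boundaries in $\mathbb S^n$, so the boundary of a domain is allowed to touch the equator.

\begin{theorem}\label{thm_main}
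Let $\Omega\subset M$ be a nonempty bounded connected open set, and let $c>0$. Suppose that $v\in C^2(\Omega)$ solves
\begin{equation}\label{eq}
\Delta v+nKv=-1\quad\text{in }\Omega,
\end{equation}
and that $v$ and $|\nabla v|$ extend continuously to $\overline\Omega$ with
\begin{equation}\label{bc}
v=0\quad\text{and}\quad|\nabla v|=c\quad\text{on }\partial\Omega .
\end{equation}
Then $\Omega$ is a geodesic ball and $v$ is a function of the distance from its center.
\end{theorem}

This contains \cite[Theorem 1.1]{CV}, where $\partial\Omega$ is assumed to be of class $C^1$.

The proof uses the radial field $X=h\,\partial_r$ and
\begin{equation}\label{defs}
\begin{gathered}
E=\nabla^2v+\Big(\frac1n+Kv\Big)\Id,\qquad
Y=\dot h\,\nabla v+\Big(\frac1n+Kv\Big)X,\\
P=|\nabla v|^2+\frac2n v+Kv^2 .
\end{gathered}
\end{equation}
Here $E$ is the traceless Hessian of $v$, which we must show to vanish. The function $P$ is the P-function of \cite{CV}, but we only differentiate it once: $\nabla P=2E\nabla v$.

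The idea is easiest to see when $K=0$ and everything is smooth up to the boundary. Then $Y=\nabla v+x/n$ is the gradient of a harmonic function and $E=\nabla Y$. Since both $v$ and $P-c^2$ vanish on $\partial\Omega$, two integrations by parts give
\begin{equation}\label{oneline}
\int_\Omega v\,|E|^2=-\int_\Omega E\nabla v\cdot Y=-\frac12\int_\Omega\nabla(P-c^2)\cdot Y=0 ,
\end{equation}
and $E=0$ because $v>0$. When $K\ne0$, the symmetric part of $\nabla Y$ is $\dot hE$, and the same line holds with $\dot h\,v|E|^2$ as the first integrand. This line replaces the three main steps of \cite{CV}: the Bochner inequality and the strong maximum principle for $P$, the Poho\v{z}aev identity, and the further integrations by parts needed to compare the two. In particular, we never have to relate the integrals of $\dot h$, $\dot hv$, $\dot hv^2$ and $\dot h|\nabla v|^2$.

Formulas expressing $\int_\Omega\dot h\,v|E|^2$ as a boundary integral are already known, and they are the closest earlier work. They are due to Magnanini and Poggesi \cite[Theorem 2.1]{MP} in $\mathbb R^n$, following \cite{PS}, and to Scheuer and Xia \cite{SX} in space forms. Both derivations go through a Poho\v{z}aev identity. See also \cite{MMP} for a more general differential identity in $\mathbb R^n$, and \cite[Theorem B]{AF} for Einstein manifolds. Our contribution is the direct derivation \eqref{oneline} and its form in Lemma \ref{lemma_div}, which we have not found in the literature.

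The remaining ingredients are borrowed. Integrating by parts against a traceless, divergence-free tensor is Obata's device \cite{Ob}; a related one is used in \cite{AFM} to obtain a Poho\v{z}aev identity for \eqref{eq}. Working on level sets to avoid boundary regularity is in the spirit of Garofalo and Lewis \cite{GL}. Lemmas \ref{lemma_pos} and \ref{lemma_ball} are standard and are needed in \cite{CV} as well. We prove them in full, adapting the arguments given there.

\medskip
Below, a dot between vectors denotes the metric, and $\nabla^2v$, $E$ and $\nabla Y$ are regarded as endomorphisms of the tangent space. Solutions of \eqref{eq} are smooth in $\Omega$ by interior elliptic regularity. The field $X$ and the function $\dot h$ are smooth on $M$. Since $\ddot h=-Kh$ and the Hessian of $r$ is $\dot hh^{-1}(g-dr^2)$, they satisfy
\begin{equation}\label{X}
\nabla X=\dot h\,\Id,\qquad\nabla\dot h=-KX,\qquad\Delta\dot h+nK\dot h=0 .
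\end{equation}

\section{Proof of the result}

We begin with the pointwise form of \eqref{oneline}.

\begin{lemma}\label{lemma_div}
If $v$ solves \eqref{eq}, then for every $t\in\mathbb R$
\begin{equation}\label{identity}
\diver\big(2(v-t)\,EY-(P-c^2)\,Y\big)=2(v-t)\,\dot h\,|E|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The endomorphism $E$ is symmetric, and $\tr E=0$ by \eqref{eq}. The Ricci identity $\diver\nabla^2v=\nabla\Delta v+\Ric(\nabla v)$, with $\Ric=(n-1)K\,\Id$, gives
\[
\diver E=\nabla(\Delta v+nKv)=0 .
\]
By \eqref{X}, for every tangent vector $\xi$,
\[
\nabla_\xi Y=\dot h\,E\xi+K\big((\nabla v\cdot\xi)\,X-(X\cdot\xi)\,\nabla v\big).
\]
Thus $\nabla Y-\dot hE$ is skew-symmetric, and so
\[
\diver Y=\dot h\tr E=0,\qquad
\diver(EY)=\tr(E\circ\nabla Y)=\dot h\,|E|^2 .
\]
The left-hand side of \eqref{identity} therefore equals
\[
2(v-t)\,\dot h\,|E|^2+(2E\nabla v-\nabla P)\cdot Y,
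\]
and $\nabla P=2E\nabla v$ by \eqref{defs}.
\end{proof}

To make use of \eqref{identity} we need the sign of $v$.

\begin{lemma}\label{lemma_pos}
Under the assumptions of Theorem \ref{thm_main}, $v>0$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1/n$. If the compact set $\{v\le-\varepsilon\}\subset\Omega$ is nonempty, then $(v+\varepsilon)/\dot h$ attains its infimum $m$ over $\Omega$ at a point $q$ of that set. The function $u=v+\varepsilon-m\dot h$ is nonnegative and vanishes at $q$. By \eqref{eq} and \eqref{X}, at $q$ we get the contradiction
\[
0\le\Delta u+nKu=-1+nK\varepsilon<0 .
\]
As $\varepsilon$ is arbitrary, $v\ge0$. A zero of $v$ in $\Omega$ would now be a minimum point with $\Delta v=-1$, which is impossible.
\end{proof}

The last lemma reduces the theorem to the vanishing of $E$.

\begin{lemma}\label{lemma_ball}
Under the assumptions of Theorem \ref{thm_main}, suppose that $E=0$ in $\Omega$. Then $\Omega$ is a geodesic ball and $v$ is a function of the distance from its center.
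\end{lemma}

\begin{proof}
Let $p\in\Omega$ be a maximum point of $v$, and let $B\subset\Omega$ be the open ball with center $p$ and radius $R=\operatorname{dist}(p,\partial\Omega)$. If $\gamma\colon[0,R]\to\overline B$ is a unit speed geodesic issuing from $p$, then $f=v\circ\gamma$ is continuous and satisfies
\[
\ddot f+Kf=-\frac1n\quad\text{in }[0,R),\qquad f(0)=v(p),\qquad\dot f(0)=0 .
\]
Hence $f$ does not depend on $\gamma$, that is, $v$ is radial on $\overline B$. One of these geodesics ends on $\partial\Omega$, so $f(R)=0$ and $v$ vanishes on all of $\partial B$. By Lemma \ref{lemma_pos}, $\partial B$ does not meet $\Omega$. Since $\Omega$ is connected, $\Omega=B$.
\end{proof}

If $\Omega$ and $v$ are smooth up to the boundary, the field in \eqref{identity} with $t=0$ vanishes on $\partial\Omega$, and the divergence theorem finishes the proof. In general we let $t$ decrease to $0$.

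\begin{proof}[Proof of Theorem \ref{thm_main}]
By Lemma \ref{lemma_pos}, the zero set of $v$ in the compact set $\overline\Omega$ is $\partial\Omega$. Hence, by \eqref{bc}, $|\nabla v|\to c$ and $P\to c^2$ uniformly on $\{v=t\}$ as $t\to0^+$. For small $t>0$, the set $\Omega_t=\{v>t\}\Subset\Omega$ thus has smooth boundary $\{v=t\}$, with outer normal $\nu=-\nabla v/|\nabla v|$. The area of this boundary stays bounded, because
\[
\frac c2\,|\partial\Omega_t|\le\int_{\partial\Omega_t}|\nabla v|=-\int_{\Omega_t}\Delta v\le\int_\Omega|1+nKv| .
\]
The field $Y$ is bounded too, so integrating \eqref{identity} over $\Omega_t$ gives
\[
2\int_{\Omega_t}(v-t)\,\dot h\,|E|^2=\int_{\partial\Omega_t}(c^2-P)\,Y\cdot\nu\longrightarrow0\qquad\text{as }t\to0^+ .
\]
By monotone convergence, $\int_\Omega\dot h\,v\,|E|^2=0$. Since $\dot h\,v>0$, we have $E=0$ in $\Omega$, and Lemma \ref{lemma_ball} applies.
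\end{proof}

\end{document}
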